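# Existence of arbitrarily many noise-induced transitions in Lasota–Mackey maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of noise-induced transitions in Lasota–Mackey maps is unbounded. For every $N$ and every sufficiently steep sigmoid, there is an interval of shift parameters on which the Lyapunov exponent changes sign at least $N$ times as the noise amplitude increases. This holds for every slope in $(0,1)$ and every bounded noise density whose support is a symmetric interval. As the steepness tends to infinity, such parameters accumulate on a Cantor set, and away from this set there is no transition at all. The best previous result for this family gave three transitions for one map, by a computer-assisted proof. Our proof is analytic.

**Raising the noise level can make a chaotic system orderly, and raising it further can bring the chaos back. A few such reversals have been certified by computer in particular models. We show that a standard neuron model admits as many reversals as one wishes. They come from a repelling orbit that magnifies the noise, so that the same pair of transitions recurs along a geometric sequence of amplitudes.**

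## I. INTRODUCTION

Matsumoto and Tsuda [1] observed numerically that additive noise can turn the Lyapunov exponent of a one-dimensional map from positive to negative. Galatolo, Monge and Nisoli [2] proved this *noise-induced order* by validated numerics. Nisoli [3] and Blumenthal and Nisoli [4] gave sufficient conditions for one such transition.

Less is known about repeated transitions. Chihara, Sato, Nisoli and Galatolo [5] considered the Lasota–Mackey map [7–9]
$$T(x)=ax+d-\frac{1}{1+e^{-\beta(ax+d-1)}}+b \tag{1}$$
with uniform noise. For $a=1/2$, $d=17/30$, $\beta=130$ and $b=0.0018$, they certified at least three sign changes. Galatolo, Lopez Vereau, Marangio and Nisoli [6] later certified multiple transitions in a unimodal family with Gaussian noise. Both proofs enclose the exponent at finitely many parameter values, so they cannot decide whether the number of transitions is bounded over the family.

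We show that it is not bounded, and we determine where many transitions occur. Fix $a\in(0,1)$ and $d$. There is a Cantor set of values of $b$ with the following two properties (Theorem 1).

- Near each of its points, for every $N$ and all large $\beta$, there is an interval of values of $b$ with at least $N$ transitions.
- Near each point outside it, for all large $\beta$, the exponent is negative at every noise amplitude.

For the values of $a$ and $d$ used in [5], the Cantor set contains $b=0$.

The proof reduces (1) to a circle map that has a nearly flat part and a steep part. The flat part is sent to a repelling fixed point. Noise of a suitable size is magnified there to order one, and the curvature of the map then biases the orbit towards expansion or contraction. Dividing the noise by the square of the multiplier produces the same bias two steps later.

Several ingredients have precedents. Doi [10] identified numerically the role of a flat segment in noise-induced order. Log-periodic dependence on the noise near a repelling orbit is known from exit problems; see Berglund [11]. For $a=1$, without noise and at rational shifts, Bielawski et al. [12] proved that steep sigmoids give an attracting cycle, which is a counterpart of the second property above.

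Section II collects basic facts on the Lyapunov exponent. Section III describes the steep limit of the map. Section IV contains the main estimates, and Section V states and proves the theorem. Section VI concludes. Three lemmas are proved in the appendices.

## II. THE LYAPUNOV EXPONENT

Consider a random map
$$x_{n+1}=g(x_n)+\zeta_n \tag{2}$$
on a line or on a finite disjoint union of lines. The map $g$ is real analytic and nonconstant on each line. The $\zeta_n$ are independent, with a common bounded density whose support is an interval $\Sigma=[-L,L]$. We assume that there is a compact set in which every orbit eventually stays, whatever the noise. The Lyapunov exponent of a stationary probability measure $\mu$ is
$$\lambda(\mu)=\int\log|g'|\,d\mu .$$

The following facts are standard; compare [2,3]. A proof is given in Appendix A.

**Lemma 1.**

(a) *Stationary measures exist. The density of each is bounded by the supremum of the noise density, and its support $S$ is compact and satisfies $S=g(S)+\Sigma$. Distinct ergodic stationary measures have disjoint supports.*

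(b) *If the stationary measure $\mu$ is unique, then $\frac1n\sum_{j=1}^n\log|g'(x_j)|\to\lambda(\mu)$ almost surely, for every $x_0$. Uniqueness persists when $\Sigma$ is enlarged.*

(c) *Suppose that (2) has a unique stationary measure $\mu$. Let $g_i\to g$ uniformly on a complex neighbourhood of a compact set $K$. Let the corresponding noise densities be uniformly bounded, have uniformly bounded supports, and converge in $L^1$ to that of (2). Suppose that all stationary measures of the $i$-th system are supported in $K$. Then for large $i$ that system has a unique stationary measure, and its exponent tends to $\lambda(\mu)$.*

## III. THE LASOTA–MACKEY MAP AND ITS STEEP LIMIT

### A. The random map

Throughout the paper, $0<a<1$ and $d$ are fixed, and $\rho$ is a bounded probability density with support $[-\frac12,\frac12]$. We study
$$x_{n+1}=T(x_n)+\theta\xi_n, \tag{3}$$
where the $\xi_n$ are independent with density $\rho$. When the stationary measure is unique, we write $\lambda_\theta$ for its exponent. By Lemma 1, uniqueness at $\theta_0$ implies that $\lambda_\theta$ is defined and continuous for all $\theta\ge\theta_0$.

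Put $\sigma(u)=1/(1+e^{-u})$ and
$$B=a\beta,\qquad c=1+b+\frac{d-1}{a},\qquad \tau=B\theta .$$
In the coordinate $u=\beta(ax+d-1)$, system (3) becomes
$$u_{n+1}=F(u_n)+\tau\xi_n,\qquad F(u)=au+B\,(c-\sigma(u)). \tag{4}$$

We have $F'=a(1-\beta\sigma')$ and $0<\sigma'(u)\le e^{-|u|}$. For $\beta\ge2$, the function $\log^+|1-\beta\sigma'|$ is therefore at most $\log\beta$ and vanishes for $|u|>\log\beta$. By Lemma 1(a), every stationary measure satisfies
$$\lambda(\mu)\le\log a+\frac{2\|\rho\|_\infty\log^2\beta}{\tau}. \tag{5}$$

### B. The contracted rotation

As $B\to\infty$, the map $y\mapsto F(By)/B$ converges for $y\ne0$ to the contracted rotation [13]
$$G_c(y)=ay+c-\mathbf 1_{\{y>0\}} .$$
Let $\mathcal P$ be the set of $c$ for which $0$ is periodic under $G_c$. The *period* of $c\in\mathcal P$ is the least period of $0$. Define
$$\mathcal C_a=\overline{\mathcal P}.$$
This is the Cantor set on which the rotation number of $G_c$ is not locally constant, and it has Hausdorff dimension zero [14, Theorems 3 and 4]. We do not use this description. What we need is the following lemma, proved in Appendix B.

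Let $\Omega_c$ be the countable set of points whose $G_c$-orbit contains $0$.

**Lemma 2.**

(a) *Let $c\in\mathcal P$. Then $c-1\notin\Omega_c$, and every orbit starting outside $\Omega_c$ converges from the left to the cycle of $0$.*

(b) *Every neighbourhood of a point of $\mathcal C_a$ contains points of $\mathcal P$ of arbitrarily large period.*

(c) *Let $c\notin\mathcal C_a$. Then a cycle not containing $0$ attracts every orbit starting outside $\Omega_c$. The set $\Omega_c$ has finite intersection with every bounded set, and contains neither $c$ nor $c-1$.*

### C. Supports of stationary measures

Let $B_i\to\infty$, $c_i\to c$ and $\tau_i/B_i\to0$. Let $S_i$ be the support of a stationary measure of (4) with these parameters. The sets $S_i/B_i$ are uniformly bounded, so a subsequence converges in the Hausdorff distance to a nonempty compact set $S_\infty$. Since $F(S_i)\subset S_i$, the limit has two properties.

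- **(S1)** If $y\in S_\infty$ and $y\neq0$, then $G_c(y)\in S_\infty$.
- **(S2)** If $u^{(i)}\in S_i$, $u^{(i)}/B_i\to0$ and $u^{(i)}\to u\in[-\infty,\infty]$ along a subsequence, then $c-\sigma(u)\in S_\infty$.

## IV. RIGOROUS APPROXIMATION OF LYAPUNOV EXPONENTS

### A. Reduction to an exponential map

For $q\ge1$, put $A=a^q$ and $Z_q=\sum_{j=0}^{q-1}a^j\xi_j$. For $M\ge1$, consider the random map
$$w\longmapsto Aw-Me^w+\tau Z_q, \tag{6}$$
with an independent copy of $Z_q$ at each step. Its deterministic part is negative everywhere. Orbits are thus bounded above after one step, and they eventually stay in a fixed compact set. So Lemma 1 applies.

**Proposition 3.** *Let $c_0\in\mathcal P$ have period $q$. Fix $M\ge1$ and $\tau>0$ such that (6) has a unique stationary measure, with exponent $\ell$. Put*
$$M_0=a^{1-q}M,\qquad D=\log(B/M_0),\qquad c=c_0-(1-a)D/B. \tag{7}$$
*Then (4) has a unique stationary measure for all large $B$, and its exponent tends to $\ell/q$ as $B\to\infty$.*

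Note that $c$ does not depend on $\tau$.

*Proof.* For $j\in\mathbb Z/q\mathbb Z$, let $y_j=G_{c_0}^j(0)$ and $u_j=By_j-D$. Then $F(u_j+w)=u_{j+1}+F_j(w)$, where
$$F_j(w)=aw-B\left[\sigma(u_j+w)-\mathbf 1_{\{y_j>0\}}\right].$$
As $B\to\infty$, uniformly on compact subsets of $\mathbb C$,
$$F_0(w)\to aw-M_0e^w,\qquad F_j(w)\to aw\quad(j\ne0). \tag{8}$$

*A trapping region.* Fix $\epsilon>0$ smaller than a third of the least distance between the $y_j$. Put $C_0=(1+\tau)/(1-a)$. For large $B$ and $-\epsilon B\le w\le C_0$,
$$-M_0e^{C_0}\le F_j(w)-aw\le1 .$$
Hence
$$U=\bigcup_j\big(u_j+[-\epsilon B,C_0]\big)$$
is forward invariant for every noise realization. Moreover, orbits in $U$ eventually satisfy $|w|\le C_1$, with $C_1$ independent of $B$.

*For large $B$, the support of every stationary measure meets $U$.* Suppose not, and form $S_\infty$ from supports $S_i$ that miss $U$. Then $S_\infty$ misses the intervals $(y_j-\epsilon,y_j)$. By (S1) and Lemma 2(a), $S_\infty\subset\Omega_{c_0}$ and $0\in S_\infty$.

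By Lemma 1(a), $S_i$ therefore contains an interval of length $\tau$ at distance $o(B_i)$ from $0$. After passing to a subsequence, one of three cases occurs.

1. The intervals tend to $+\infty$. Then (S2) gives $c_0-1\in\Omega_{c_0}$, contrary to Lemma 2(a).
2. The intervals converge to a bounded interval. Then (S2) shows that $S_\infty$ is uncountable, which is impossible.
3. The intervals tend to $-\infty$. Take a point $u=u_0+w$ in the interval. Then $F_0(w)=o(B)$. Also $B\sigma(u)\ge\frac12M_0e^w\ge aw$, so $F_0(w)\le0$. Thus $F(u)\in S_i\cap U$, a contradiction.

*Passing to the limit.* If the support of an ergodic measure meets $U$, it contains an interval in $U$. The forward invariant set $U$ then has positive measure, hence full measure. So in the coordinates $(j,w)$, all stationary measures are supported in $\{|w|\le C_1\}$.

Now apply Lemma 1(c) on $q$ lines. The return map of the limit system (8) to the line $j=0$ is (6). The limit system therefore has a unique stationary measure, and its exponent is $\ell/q$. ∎

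### B. Returns of the exponential map

Fix
$$h\in[\tfrac25,\tfrac35],\qquad 0<r\le r_0:=\tfrac{1-a}{2},\qquad k\ge2\ \text{even}.$$
In (6), choose
$$P=q\log\frac1a,\qquad m=\lfloor e^{hP}\rfloor,\qquad M=Pe^{mP},\qquad \tau=rP^{-k}. \tag{9}$$
In the rest of this section $q\to\infty$. Constants may depend on $a,\rho,h,r,k$, and all estimates are uniform in the starting point.

Put $\delta=P^{-k-1}$. In the coordinate $t=w/P$, system (6) is
$$t\longmapsto H(t)+\eta,\qquad H(t)=At-e^{P(m+t)},\qquad \eta=r\delta Z_q .$$
Here $A=e^{-P}$ and $|\eta|\le\delta/4$. The density of $\eta$ is at most $C_\rho/\delta$, where $C_\rho=\|\rho\|_\infty/r$. We also note that
$$Am\le e^{-2P/5}=o(\delta/\log P).$$

It is convenient to record the position just before the noise is added. This gives the chain $v_{j+1}=H(v_j+\eta_j)$ on $(-\infty,0]$. Let $J=[-2m,0]$. For $v_0=v\in J$, let $n\ge1$ be the first return time to $J$, and put
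$$v^+=v_n,\qquad s=m+v+\eta_0-(n-1),\qquad Y=\sum_{j=0}^{n-1}\log|H'(v_j+\eta_j)| .$$

**Lemma 4.** *For large $q$, the following hold.*

(a) *$|v^++e^{Ps}|\le3Am$.*

(b) *$s\le h+2/P$. If $n\ge2$, then $s\ge h-1$.*

(c) *If $s\ge h-1$, then $Y=Ps+\log P+o(1)$. For every $v\in J$, $\mathbb E_v|Y|\le2P$.*

*Proof.* Write $t=v+\eta_0$. If $v_j<-2m$, the exponential term in $H(v_j+\eta_j)$ is at most $e^{-P(m-1)}$, so $|v_{j+1}-Av_j|\le A$. In particular, every orbit enters $J$. Since $v_1=At-e^{P(m+t)}$, we get
$$\left|v_j+e^{P(m+t-j+1)}\right|\le A(2m+1)+2A\le3Am\qquad(1\le j\le n).$$

The case $j=n$ is (a). Together with $v_n\ge-2m$, it gives $e^{Ps}\le3e^{hP}$. If $n\ge2$, the case $j=n-1$ gives $e^{P(s+1)}\ge2m-3Am\ge e^{hP}$. This proves (b), and it follows that $n\le m+1$.

For $1\le j<n$, we have $H'(v_j+\eta_j)=A\,(1+O(Pe^{-P(m-2)}))$. Hence
$$Y=\log\left|A^n-Pe^{Ps}\right|+o(1).$$
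If $s\ge h-1$, the term $A^n$ is negligible. This gives the formula in (c), and $|Y|\le P$.

If $s<h-1$, then $n=1$ and
$$0\ge Y=-P+\log\left|1-e^{P(t-t_c)}\right|,$$
where $t_c$ is the critical point of $H$. We have $|1-e^x|\ge\frac12\min(|x|,1)$, and $t$ has density at most $C_\rho/\delta$. So the negative part of the last logarithm has expectation $O(\log P)$. This proves the bound on $\mathbb E_v|Y|$. ∎

Let $\psi(v)\in(h-1,h]$ be the representative of $v$ modulo $1$. Define
$$\varphi(v)=\min\{\psi(v),\,m+v\},\qquad J_\partial=\{v\in J:\operatorname{dist}(v,h+\mathbb Z)\le3/P\}.$$
We claim that
$$s=\varphi(v)+\eta_0\qquad(v\in J\setminus J_\partial). \tag{10}$$
Indeed, if $m+v>h-1$, then $\varphi(v)=\psi(v)$ and Lemma 4(b) gives $s\in[h-1,h+2/P]$. The only number in this interval that is congruent to $v+\eta_0$ is $\psi(v)+\eta_0$. If $m+v<h-1$, then $s<h-1$, so $n=1$ and $s=m+v+\eta_0$.

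Split $J\setminus J_\partial$ into three sets:
$$J_-=\Big\{e^{P\varphi}<\frac{\delta}{\log P}\Big\},\qquad J_0=\Big\{\frac{\delta}{\log P}\le e^{P\varphi}\le\frac1\delta\Big\},\qquad J_+=\Big\{e^{P\varphi}>\frac1\delta\Big\}.$$
On $J_0\cup J_+$ we have $\varphi=\psi$. On $J_0$ we have $|\psi|=O(P^{-1}\log P)$.

The chain of successive returns to $J$ leaves $J_0$ quickly. The proof is in Appendix C.

**Lemma 5.** *From any point of $J_0$, the expected number of returns to $J$ needed to leave $J_0$ is $O(\log P)$.*

Let $\hat J=J\setminus J_0$, and let $\hat v$ be the position at the first return to $\hat J$. Call a point *regular* if it lies in $[-m/2,0]\setminus J_\partial$. Put
$$Z=\sum_{j\ge0}a^j\xi_j .$$
This variable has a density, and $|rZ|\le\frac14$.

**Lemma 6.**

(a) *From $v\in J_-$, the point $\hat v$ is regular with probability $1-o(1)$, and $\psi(\hat v)$ converges in law to $1-e^{rZ}$.*

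(b) *From $v\in J_+$, the point $\hat v$ is regular with probability $1-o(1)$, and $\psi(\hat v)$ converges in law to the uniform distribution on $(h-1,h)$.*

(c) *From $v\in J_\partial$, we have $\hat v\notin J_\partial$ with probability $1-o(1)$.*

*Proof.* (a) Call $v\in J$ a *reset point* if $|v|\le3\delta/\log P$. By (10) and Lemma 4(a), the return $v^+$ from $J_-$ is always a reset point.

Start from a reset point $v^{(0)}$. Let $v^{(j)}$ be the successive returns to $J$, and let $s_j$ be the value of $s$ in the excursion from $v^{(j)}$. Then $s_0=\delta\,(rZ_q+o(1))$, where $Z_q$ is the first noise variable. As long as $|Ps_j|\le0.3$, Lemma 4(a) and (10) give
$$v^{(j+1)}=-e^{Ps_j}+o(\delta),\qquad s_{j+1}=1-e^{Ps_j}+O(\delta).$$
By induction,
$$s_j=(-P)^j\delta\,(rZ_q+o(1))\qquad(0\le j\le k),$$
and $v^{(0)},\dots,v^{(k)}$ lie in $J_0$. Since $k$ is even and $P^{k+1}\delta=1$, we have $Ps_k=rZ_q+o(1)$. Therefore
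$$v^{(k+1)}=-e^{rZ_q}+o(1).$$

Now $|1-e^{rZ_q}|\le e^{1/4}-1<0.3$. So $v^{(k+1)}$ is regular, and $\psi(v^{(k+1)})=1-e^{rZ_q}+o(1)$. The density of $Z_q$ is at most $\|\rho\|_\infty$, so $v^{(k+1)}\notin J_0$ with probability $1-o(1)$. Since $Z_q\to Z$ in law, (a) follows.

(b) We first show the following.

**(E)** Uniformly over $x$ with $e^{Px}\ge1/\delta$, the law of $e^{P(x+\eta)}$ modulo $1$ tends weakly to Lebesgue measure.

Write $\eta=r\delta\xi_0+\eta'$ and condition on $\eta'$. The function $\Phi(\xi)=e^{P(x+\eta'+r\delta\xi)}$ has increasing derivative, and $\Phi'\ge rP/2$ on $[-\frac12,\frac12]$. For an integer $l\ne0$, integration by parts shows that the integral of $e^{2\pi\mathrm il\Phi}$ over any subinterval is $O(1/P)$. Approximating $\rho$ in $L^1$ by step functions gives $\int e^{2\pi\mathrm il\Phi}\rho\to0$ uniformly. This proves (E).

For $v\in J_+$, we have $v^+=-e^{P(\psi(v)+\eta_0)}+o(1)$. Since $\psi(v)\le h-3/P$, this gives $v^+\ge-m/2$. Modulo $1$, the set $J_0\cup J_\partial$ lies in two arcs of length $o(1)$. By (E), $v^+$ avoids this set with probability $1-o(1)$, and then $\hat v=v^+$. So (E) gives (b).

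(c) Let $x$ be the number within $3/P$ of $h$ that is congruent to $v$. By Lemma 4(b), either $s=x+\eta_0$ or $s\le h-1+4/P$.

By (E), the probability that the first case occurs and $v^+\in J_0\cup J_\partial$ is $o(1)$. In the second case $v^+$ is a reset point, and the proof of (a) applies from there by the strong Markov property. ∎

### C. The sign of the exponent

Let $p=\mathbb P(Z<0)\in(0,1)$, and define
$$\Lambda_h(r)=\frac{(1-h)\big(1-\mathbb E e^{rZ}\big)+p\,\big(h-\frac12\big)}{1-h+p}. \tag{11}$$
This quantity does not depend on $k$, which is why the transitions repeat.

**Proposition 7.** *Suppose that $\Lambda_h(r)\ne0$. For all large $q$, system (6) with the parameters (9) has a unique stationary measure, and its exponent has the sign of $\Lambda_h(r)$.*

*Proof.* For each $q$, let $\mu$ be any stationary measure in the coordinate $t$, with exponent $\ell$. Then $\nu=H_*\mu$ is stationary for the chain $(v_j)$, and $v+\eta$ has law $\mu$ when $v$ has law $\nu$.

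Every orbit enters $J$, and by Lemma 5 it enters $\hat J$ almost surely. Hence $\nu(\hat J)>0$, and the normalized restriction $\hat\nu$ of $\nu$ to $\hat J$ is stationary for $v\mapsto\hat v$.

*The limit law.* By Lemma 6, $\hat\nu(J_\partial)\to0$. Parts (a) and (b) of that lemma then show that the regular points have $\hat\nu$-measure tending to $1$.

Along a subsequence with $\hat\nu(J_-)\to\alpha$, the law of $\psi$ under $\hat\nu$ converges to
$$\alpha\,\mathrm{Law}(1-e^{rZ})+(1-\alpha)\,\mathrm{Unif}(h-1,h). \tag{12}$$
This law has no atoms, and a regular point of $\hat J$ lies in $J_-$ exactly when $\psi<0$. Thus $\alpha=\alpha(1-p)+(1-\alpha)(1-h)$, that is,
$$\alpha=\frac{1-h}{1-h+p}.$$
So the whole sequence converges to (12). The mean of (12) is $\Lambda_h(r)$.

*Uniqueness.* Since $\alpha>0$, for large $q$ every $\nu$ gives positive mass to $J_-$, and hence to the reset points. The support of $\eta$ contains $[-r\delta/2,r\delta/2]$, so the support of every $\mu$ contains $0$. Lemma 1(a) gives uniqueness.

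*The sign.* Let $\hat Y$ be the sum of $\log|H'(v_j+\eta_j)|$ over an excursion from $\hat J$ to $\hat J$. Kac's formula gives
$$\ell=\nu(\hat J)\,\mathbb E_{\hat\nu}\hat Y .$$
The variable $\hat Y$ is the sum of the first $Y$ and of the values of $Y$ at the intermediate visits to $J_0$. Each of the latter is $O(\log P)$ by Lemma 4(c). By Lemma 5, they contribute $O(\log^2P)$ in expectation.

From a regular point, $Y=P\psi(v)+O(\log P)$. The other starting points contribute $o(P)$, because $\mathbb E_v|Y|\le2P$ and their total mass is $o(1)$. Therefore
$$\frac{\ell}{P\,\nu(\hat J)}\longrightarrow\Lambda_h(r).\qquad∎$$

## V. EXISTENCE OF ARBITRARILY MANY NOISE-INDUCED TRANSITIONS

### A. The main result

We say that (3) *has at least $N$ transitions* if there are amplitudes $0<\theta_0<\dots<\theta_N$ such that the stationary measure is unique for all $\theta\ge\theta_0$ and
$$\lambda_{\theta_{j-1}}\lambda_{\theta_j}<0\qquad(1\le j\le N).$$
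In that case $\lambda_\theta$ is continuous on $[\theta_0,\infty)$ and has a zero in each interval $(\theta_{j-1},\theta_j)$. By Lemma 1(b), it is the almost sure exponent of every initial point.

**Theorem 1.** *Let $0<a<1$, let $d$ and $b_*$ be real, and let $\rho$ be a bounded probability density with support $[-\frac12,\frac12]$. Put $c_*=1+b_*+(d-1)/a$.*

(A) *Suppose that $c_*\in\mathcal C_a$. For every $N$ and every $\epsilon>0$ there is $\beta_0$ with the following property. For each $\beta\ge\beta_0$, there is a nonempty open interval of values $b\in(b_*-\epsilon,b_*+\epsilon)$ for which (3) has at least $N$ transitions.*

(B) *Suppose that $c_*\notin\mathcal C_a$. There are $\epsilon>0$ and $\beta_0$ such that, for all $|b-b_*|<\epsilon$, $\beta\ge\beta_0$ and $\theta>0$, the stationary measure is unique and $\lambda_\theta\le\frac12\log a<0$.*

*Proof of (A).* The function $r\mapsto\mathbb Ee^{rZ}$ is strictly convex, so $\mathbb Ee^{r_1Z}\ne1$ for some $r_1\in(0,r_0]$. Choose $h\in[\frac25,\frac35]$ such that $h-\frac12$ has the sign of $\mathbb Ee^{r_1Z}-1$. Take it so close to $\frac12$ that $\Lambda_h(r_1)$ has the opposite sign.

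As $r\to0$, $\Lambda_h(r)$ takes the sign of $h-\frac12$. Hence there is $r_2\in(0,r_1)$ with
$$\Lambda_h(r_1)\,\Lambda_h(r_2)<0 .$$

By Lemma 2(b), we can choose $c_0\in\mathcal P$ within $\epsilon/2$ of $c_*$, with period $q$ so large that $P^2>r_1/r_2$ and Proposition 7 holds for all $r\in\{r_1,r_2\}$ and $k\in\{2,4,\dots,2N\}$. The number $M$ in (9) is the same for all these pairs. So the exponent of the single map (6) alternates in sign along the $2N$ amplitudes
$$r_2P^{-2N}<r_1P^{-2N}<r_2P^{-2N+2}<\dots<r_2P^{-2}<r_1P^{-2}. \tag{13}$$

Define $c$, and hence $b$, by (7). For all large $\beta$ we have $|b-b_*|<\epsilon$. By Proposition 3, system (4) then has a unique stationary measure at each amplitude $\tau$ in (13), and the signs of the exponents alternate.

By Lemma 1(c), these finitely many conditions persist on an open interval of $b$. By Lemma 1(b), uniqueness extends to all larger amplitudes. We obtain at least $2N-1\ge N$ transitions.

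*Proof of (B).* Let $O$ be the cycle of $G_{c_*}$ given by Lemma 2(c), and first let $\tau\le\sqrt B$. Fix a small $\epsilon'>0$, and let $U$ be the closed $\epsilon'B$-neighbourhood of $BO$. For $c$ close to $c_*$ and $B$ large, $U$ is forward invariant for every noise realization, and $0<F'\le a$ on $U$.

We claim that, for $c$ close to $c_*$ and $B$ large, the support of every stationary measure meets $U$. Otherwise, form $S_\infty$ from supports $S_i$ that miss $U$, with $c_i\to c_*$ and $B_i\to\infty$. By (S1) and Lemma 2(c), $S_\infty$ is a finite subset of $\Omega_{c_*}$. It contains neither $c_*$ nor $c_*-1$.

Call $u\in S_i$ *central* if the point of $S_\infty$ nearest to $u/B_i$ is $0$. By (S2), the central points remain in a fixed bounded interval, so $|F'|\ge B_i/C$ at these points for some constant $C$. At the other points of $S_i$, we have $F'\ge a/2$ for large $i$.

Choose $n_0$ such that every point of $S_\infty$ reaches $0$ in fewer than $n_0$ steps. For large $i$, every $F$-orbit in $S_i$ then meets a central point in fewer than $n_0$ steps. Hence $|(F^{n_0})'|\ge2$ on $S_i$. This is impossible, because $S_i$ is bounded, contains an interval, and is mapped into itself by $F$. The claim follows.

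As in Proposition 3, every stationary measure is therefore carried by $U$, and its exponent is at most $\log a$. The noiseless map $F$ has a cycle that attracts all of $U$. This cycle lies in the support of every stationary measure, which gives uniqueness.

For $\tau>\sqrt B$, uniqueness follows from Lemma 1(b), and (5) gives $\lambda_\theta\le\frac12\log a$ for large $\beta$. ∎

### B. The family studied by Chihara et al.

**Corollary 2.** *Let $a=1/2$ and $d=17/30$, and let the noise be uniform. For every $N$, every $\epsilon>0$ and all sufficiently large $\beta$, there is a nonempty open interval of values $b\in(-\epsilon,\epsilon)$ for which the Lasota–Mackey map has at least $N$ transitions.*

*Proof.* For $b_*=0$ we have $c_*=2/15$. Under $G_{c_*}$,
$$0\mapsto\tfrac2{15}\mapsto-\tfrac45\mapsto-\tfrac4{15}\mapsto0 .$$
So $c_*\in\mathcal P$, and Theorem 1(A) applies. ∎

The proof also locates transitions. Suppose that the noise has mean zero, so that $\mathbb Ee^{rZ}$ is strictly increasing for $r>0$. For $h$ slightly above $\frac12$, the function $\Lambda_h$ has exactly one zero $r_*$ in $(0,r_0)$, where it passes from positive to negative.

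Taking $r_2<r_*<r_1$ close to $r_*$, we obtain transitions from chaos to order at
$$\theta\approx\frac{r_*}{a\beta}\,P^{-k},\qquad k=2,4,\dots,2N,$$
with arbitrarily small relative error. For uniform noise, $r_*$ solves
$$\prod_{j\ge0}\frac{\sinh(r_*a^j/2)}{r_*a^j/2}=1+\frac{2h-1}{4(1-h)} .$$

## VI. CONCLUSION

Lasota–Mackey maps can have arbitrarily many noise-induced transitions, for every contracting slope and for every noise density in the class considered. In the steep limit there is a dichotomy: the number of transitions is unbounded near each point of the Cantor set $\mathcal C_a$, and it is zero near every other point. The transitions we construct form a geometric cascade governed by the explicit function (11).

Our argument gives no explicit value of $\beta_0$, and the construction needs a very large steepness. It therefore does not change the count of three at $\beta=130$ obtained in [5]. It also leaves open whether a single Lasota–Mackey map can have infinitely many transitions.

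## APPENDIX A: PROOF OF LEMMA 1

Let $Q$ be the Markov operator of (2). Translation is continuous in $L^1$, so $Q$ maps bounded measurable functions to continuous ones.

(a) Existence follows by the Krylov–Bogolyubov argument. A stationary $\mu$ is the convolution of $g_*\mu$ with the noise density. This gives the density bound and the identity $S=g(S)+\Sigma$. In particular, $\log|g'|$ is $\mu$-integrable.

Distinct ergodic measures $\mu,\mu'$ are mutually singular. Choose a set $E$ with $\mu(E)=1$ and $\mu'(E)=0$. The continuous function $Q\mathbf 1_E$ equals $1$ on the support of $\mu$ and $0$ on the support of $\mu'$. So the supports are disjoint.

(b) Let $\chi(x)$ be the probability that the averages started at $x$ converge to $\lambda(\mu)$. Then $\chi=Q\chi$, so $\chi$ is continuous. By Birkhoff's theorem, $\int\chi\,d\mu=1$. By uniqueness, the Cesàro averages of the laws of $x_n$ converge weakly to $\mu$. Hence $\chi(x)=\int\chi\,d\mu=1$.

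If $\Sigma$ is enlarged, the support of each new stationary measure is compact and forward invariant for the original system. It therefore contains the support of $\mu$, and (a) gives uniqueness.

(c) Let $\mu_i$ be stationary for the $i$-th system. Every weak limit of $(\mu_i)$ is stationary for (2), so $\mu_i\to\mu$ weakly. Convolution with an $L^1$ density turns weak convergence into convergence in $L^1$. The densities of $\mu_i$ therefore converge in $L^1$. Two mutually singular sequences cannot both have this property, so $\mu_i$ is unique for large $i$.

By Hurwitz's theorem, the zeros of $g_i'$ converge to those of $g'$. Hence $\log|g_i'|\to\log|g'|$ in $L^1(K)$. As the densities are uniformly bounded and converge in $L^1$, the exponents converge. ∎

## APPENDIX B: PROOF OF LEMMA 2

Write $G=G_c$. For $0\le c<1$, the map $G$ sends $K=[c-1,c]$ injectively into $(c-1,c]$. Every orbit enters $K$, in a time that is bounded on bounded sets. Also $0\in\mathcal P\subset[0,1)$.

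(a) Let $O$ be the cycle of $0$. It contains $c=G(0)$. It does not contain $c-1$, which is not in $G(K)$.

For $y\in K\setminus O$, let $o$ be the next point of $O$ to the right. Since $0\in O$, the map $G$ is affine on $[y,o]$. By injectivity, the image of this interval meets $O$ only at $G(o)$. By induction, $G^n(y)\notin O$ and $G^n(o)-G^n(y)=a^n(o-y)$. This proves (a).

(b) For a fixed itinerary, $G_c^n(0)$ is affine in $c$, with slope at least $1$ when $n\ge1$. Thus only finitely many parameters have a given period. Also, on an interval of parameters disjoint from $\mathcal P$, induction on $n$ shows that the itinerary of $0$ is constant.

It suffices to prove that $V=(c_0,c_0+\epsilon)$ meets $\mathcal P$ whenever $c_0\in\mathcal P$ and $\epsilon>0$. Suppose not, and let $q$ be the period of $c_0$. As $c\downarrow c_0$, we have $G_c^q(0)\downarrow0$. Hence
$$G_c^{q+1+n}(0)\to G_{c_0}^n(c_0-1).$$
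By (a), this limit lies in $(-\epsilon,0)$ for some $n$. The left side is affine on $V$ with slope at least $1$, so it vanishes somewhere in $V$. This is a contradiction.

(c) If $c<0$ or $c>1$, one of the open half-lines is invariant and contains $c$, $c-1$ and an attracting fixed point. All orbits enter it in locally bounded time, and (c) follows.

Otherwise, put $\epsilon=\operatorname{dist}(c,\mathcal C_a)$. The slope bound gives $|G^n(0)|\ge\epsilon$ for all $n\ge1$. This excludes $c=1$, for which $G^n(0)=a^{n-1}$. So $0<c<1$.

Choose $1\le n<n'$ with $|G^n(0)-G^{n'}(0)|<(1-a)\epsilon/2$. Then $G^{n'-n}$ maps the closed $\epsilon/2$-neighbourhood of $G^n(0)$ affinely into itself. This gives a cycle $O$ that avoids $0$; let $q$ be its period. Neither branch of $G$ has a fixed point, so $0$ has neighbours $y_-<0<y_+$ in $O$.

By injectivity and induction, for $1\le j\le q$ the set $G^j([y_-,0])$ is an interval whose only point in $O$ is its left endpoint $G^j(y_-)$. Such an interval can contain $0$ only if its left endpoint is $y_-$, that is, only if $j=q$. In that case it is shorter than $[y_-,0]$, so it lies in $[y_-,0)$.

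Thus the points of $G([y_-,0])=[\max O,c]$ converge to $O$ and never hit $0$. The same argument applied to $[0,y_+]$, with $G(0+)=c-1$ in place of $G(0)$, gives the same conclusion for $[c-1,\min O]$.

Every gap of $O$ other than $(y_-,y_+)$ is mapped affinely onto a shorter gap. So it reaches $(y_-,y_+)$ within $q$ steps. Each point of $K$ therefore either hits $0$ within $q$ steps or converges to $O$ without hitting $0$. Since $G$ is at most two-to-one, (c) follows. ∎

## APPENDIX C: THE BOUND ON THE EXIT TIME

We prove Lemma 5. Let $v^{(j)}$ be the successive returns to $J$, with $v^{(0)}\in J_0$, and let $s_j$ be the corresponding values of $s$. If $v^{(j)}\in J_0$, then by (10), $s_j$ lies in
$$I=\Big\{s:\ \frac{\delta}{2\log P}\le e^{Ps}\le\frac2\delta\Big\}.$$
On $I$ we have $|s|=O(P^{-1}\log P)$.

Given the past up to a return $v^{(j+1)}\in J_0$, the variable $s_{j+1}$ has density at most $C_\rho/\delta$. By Lemma 4(a), it satisfies $|e^{Ps_j}-i+s_{j+1}|\le\delta$ for some integer $i$ with $0\le i\le3/\delta$.

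Let $f_j$ be the density of $s_j$ on the event $\{v^{(0)},\dots,v^{(j)}\in J_0\}$. Then $f_0\le C_\rho/\delta$ and $f_{j+1}\le\mathcal Kf_j$ on $I$, where
$$\mathcal Kf(s')=\frac{C_\rho}{\delta}\sum_{0\le i\le3/\delta}\int_{I_i(s')}f(s)\,ds,\qquad I_i(s')=\{s\in I:|e^{Ps}-i+s'|\le\delta\}.$$

Fix $\kappa>0$ with $8C_\rho e^{-\kappa}\le\frac14$. Put $\gamma=\kappa/\log P$ and
$$W(s)=(|s|+\delta)^{\gamma-1}.$$
For large $q$, we have $W\ge1$ on $I$, and
$$\frac{e^{-\kappa(k+1)}}{|s|+\delta}\le W(s)\le\frac1{|s|+\delta}\qquad(s\in I). \tag{14}$$
We show that $\mathcal KW\le W/2$ on $I$ for large $q$. We may assume that $|s'|+\delta\le\frac12$.

*The term $i=1$.* On $I_1(s')$ we have $\frac12\le e^{Ps}\le\frac32$. This set thus has length at most $4\delta/P$. On it, $|s'|+\delta\le2P(|s|+\delta)$, so
$$W(s)\le(2P)^{1-\gamma}W(s')\le2Pe^{-\kappa}W(s').$$
The term is at most $8C_\rho e^{-\kappa}W(s')\le\frac14W(s')$.

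*The terms $i\ge2$.* On $I_i(s')$ we have $e^{Ps}\ge i-\frac12$. The length of this set is at most $4\delta/(Pi)$, and $W\le3P$ on it. These terms sum to $O(\log P)$. This is $o(W(s'))$, because (14) gives $1/W(s')=O(P^{-1}\log P)$.

*The term $i=0$.* On $I_0(s')$ we have $e^{Ps}\le P^{-1/2}$, so $W(s)\le2P/\log P$. If $|s'|\ge2\delta$, the length of $I_0(s')$ is at most $4\delta/(P|s'|)$. If $|s'|<2\delta$, then $\delta/(2\log P)\le e^{Ps}\le3\delta$ on this set, and its length is at most $\log(6\log P)/P$. In both cases the term is
$$O\Big(\frac{\log\log P}{\log P}\cdot\frac1{|s'|+\delta}\Big)=o(W(s')).$$

Hence $\mathcal KW\le W/2$, and $f_j\le C_\rho\delta^{-1}2^{-j}W$. Since $\int_IW\le1/\delta$,
$$\mathbb P\big(v^{(0)},\dots,v^{(j)}\in J_0\big)\le\min\{1,\;C_\rho\,\delta^{-2}\,2^{-j}\}.$$
The sum over $j$ is $O(\log(1/\delta))=O(\log P)$. ∎
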